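# Stochastic stability of Lyapunov exponents and covariant Lyapunov vectors under degenerate and additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Lyapunov exponents and Oseledets spaces survive small random errors, with no non-degeneracy assumption on the perturbed linear maps. For linear cocycles this holds on every separable Banach space, and one scalar random number per time step suffices. The proof rests on a dimension-free inequality for arbitrary operator products, with an optimal rate. For real-analytic maps and flows we treat noise acting on the trajectory alone. In particular, for every analytic area-preserving diffeomorphism of the two-torus, the top exponent under additive noise converges to the metric entropy.

## 1. Introduction

Noethen proved that Ginelli's algorithm converges to the covariant Lyapunov vectors (CLVs) of the cocycle it is given [N1], also in Hilbert spaces [N2]. In practice the linear maps contain errors and the trajectory is a pseudo-orbit. The conclusion of [N1] asks how such perturbations affect the output. Froyland, González-Tokman and Quas raise the corresponding question for operator cocycles [FGQ2].

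Arbitrary errors cannot be allowed. By the Mañé–Bochi theorem [B], arbitrarily small perturbations can collapse the spectrum. Stability under all small perturbations is known for hyperbolic splittings; see [C] for operator cocycles. Without such a hypothesis, the best general results I know for random errors are the following.

* Young [Y] and Ledrappier–Young [LY] proved convergence of the exponents for uniformly invertible matrices, under absolutely continuous perturbations of the matrices with controlled density (see the account in [FGQ1]). Ochs [O] deduced convergence of the Oseledets spaces.
* [FGQ1] removed invertibility, for noise uniform on a ball of $d\times d$ matrices.
* [FGQ2] treated Hilbert–Schmidt operators with $\sum 4^{i+j}|A_{ij}|^2<\infty$, perturbed by independent Gaussian entries of standard deviation $\varepsilon3^{-(i+j)}$.

These theorems give no rate, and they use non-degenerate noise on the linear maps themselves. Additive noise in a nonlinear system is not of this kind, since the derivative is then a function of the position. Recent non-stationary results [AFGQ, BDQ] also use non-degenerate noise, and concern gaps between exponents rather than stability.

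This paper proves three new results.

1. A uniform lower bound for an arbitrary randomly perturbed product of operators (Theorem 1).
2. Stability of all exponents and Oseledets projections on any separable Banach space, with no compactness, invertibility or non-degeneracy assumption (Theorem 2). This contains the main theorems of [FGQ1] and [FGQ2].
3. Stability when only the trajectory is perturbed, for analytic maps and for flows with Brownian noise (Theorem 3).

Together with [N1], these answer Noethen's question for the random errors considered here (Corollary 4).

## 2. Statements

### 2.1 Notation

Let $X$ be a real separable Banach space and $1\le k\le\dim X$. Random operators are strongly measurable, and probability spaces are standard. Give $\wedge^kX$ the norm
$$\|w\|=\inf\Big\{\sum_s\prod_j\|x_{s,j}\|:\ w=\sum_s x_{s,1}\wedge\dots\wedge x_{s,k}\Big\}.$$
For $\ell_i\in X^*$, the functional $\ell_1\wedge\dots\wedge\ell_k$ sends $x_1\wedge\dots\wedge x_k$ to $\det(\ell_i(x_j))$. Its norm is at most $k!\prod\|\ell_i\|$. We have
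$$\|\wedge^kT\|\le\|T\|^k,\qquad \|\wedge^k(T+S)-\wedge^kT\|\le(\|T\|+\|S\|)^k-\|T\|^k,\tag{1}$$
$$\|\wedge^kT\|\le\sup_{\|\ell_i\|=\|x_j\|=1}|\det(\ell_i(Tx_j))|\le k!\,\|\wedge^kT\|.\tag{2}$$
The first inequality in (2) follows by taking an Auerbach basis of the span of the $Tx_j$ and applying Hahn–Banach.

Write $A^{(n)}=A_{n-1}\cdots A_0$. Let $A=(A_n)_{n\in\mathbb Z}$ be stationary with $\mathbb E\log^+\|A_0\|<\infty$. Its exponents $\lambda_1\ge\lambda_2\ge\dots\ge-\infty$ satisfy
$$\lambda_1+\dots+\lambda_k=\lim_n\tfrac1n\log\|\wedge^kA^{(n)}\|\quad\text{a.s.}$$
By (2) and [GQ], this agrees with the usual definitions. Put $\Lambda_0=0$ and
$$\Lambda_k(A)=\mathbb E(\lambda_1+\dots+\lambda_k)=\lim_n\tfrac1n\mathbb E\log\|\wedge^kA^{(n)}\|=\inf_n\tfrac1n\mathbb E\log\|\wedge^kA^{(n)}\|.$$

We use the multiplicative ergodic theorem in the following form [L]. If $A$ is ergodic and $\lambda_k>\lambda_{k+1}$, there are stationary rank-$k$ projections $P_n=P_n^k(A)$ such that
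$$A_nP_n=P_{n+1}A_n,\qquad \limsup_m\tfrac1m\log\|A^{(m)}(1-P_0)\|\le\lambda_{k+1}\quad\text{a.s.}\tag{3}$$
(The operator-norm bound follows from the bound for individual vectors by uniform boundedness.) For bounded invertible matrices with bounded inverses, ergodicity is unnecessary, and (3) holds on the event $\{\lambda_k>\lambda_{k+1}\}$ [A]. The Oseledets spaces are the ranges of differences of consecutive projections $P_0^k$.

### 2.2 Linear cocycles

**Definition.** A random operator $\Delta$ is *$k$-diffuse*, with constants $\gamma\in(0,1]$ and $C\ge1$, if
$$\mathbb E\left|\frac{\det M}{\det\big(M+(\ell_i(\Delta x_j))_{i,j\le k}\big)}\right|^\gamma\le C$$
for all $x_j\in X$, all $\ell_i\in X^*$ and all invertible real $k\times k$ matrices $M$.

Scalar multiples of $\Delta$ are diffuse with the same constants. No non-degeneracy is required; even $\Delta=0$ is diffuse. In §3 we check that the following are $k$-diffuse for every $k$.

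* **(E1)** $\Delta=\sum_{i=1}^m\xi_iD_i$, where the $D_i$ are arbitrary bounded operators and $\xi$ has a bounded, compactly supported density on $\mathbb R^m$. The constants depend only on $k$ and the law of $\xi$.
* **(E2)** Any centred Gaussian operator, with arbitrary covariance. The constants depend only on $k$.

**Theorem 1.** *Let $A_0,\dots,A_{n-1}$ be any bounded operators. Let $\Delta_j$ be independent and $k$-diffuse with constants $\gamma,C$, with $\mathbb E\log^+\|\Delta_j\|<\infty$. Put*
$$B_j=A_j+\varepsilon\Delta_j,\qquad s=\log(1/\varepsilon),\qquad \tau=\frac{\log4+\gamma^{-1}\log s}{s}.$$
*If $s>1$ and $\tau<1$, then*
$$\log\|\wedge^kA^{(n)}\|\le(1-\tau)\,\mathbb E\log\|\wedge^kB^{(n)}\|+\tau k\sum_j\mathbb E\log^+(\|A_j\|+\|\Delta_j\|)+\frac{Cn}{\gamma s}+\log k!.$$

Now let $\sigma$ be an invertible ergodic transformation, and let $A_n=A(\sigma^n\omega)$ with $\mathbb E\log^+\|A_0\|<\infty$. Let $\xi_n$ be i.i.d. random elements independent of $\omega$, and put
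$$B_n^\varepsilon=A_n+\varepsilon\,\Delta^\varepsilon(\sigma^n\omega,\xi_n).$$

**Theorem 2.** *Suppose that, for each $k$, the operator $\Delta^\varepsilon(\omega,\xi_0)$ is $k$-diffuse for each fixed $\omega$, with constants independent of $\omega$ and $\varepsilon$. Suppose that the family $\log^+\|\Delta^\varepsilon\|$ is uniformly integrable. Then, as $\varepsilon\to0$:*

1. *$\lambda_k(B^\varepsilon)\to\lambda_k(A)$ for every $k$.*
2. *If $\Lambda_k(A)>-\infty$, then*
$$\Lambda_k(B^\varepsilon)\ge\Lambda_k(A)-O\!\left(\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\right).$$
*The constant depends only on $k,\gamma,C$, a lower bound for $\Lambda_k(A)$, and $\beta=\sup_\varepsilon\mathbb E\log^+(\|A\|+\|\Delta^\varepsilon\|)$. No better rate holds with this uniformity.*
3. *If $\lambda_k(A)>\lambda_{k+1}(A)$, then $\|P_0^k(B^\varepsilon)-P_0^k(A)\|\to0$ in probability.*

For example, take any perturbations $\varepsilon D^\varepsilon(\omega)$ with $\|D^\varepsilon\|\le1$, including those of Mañé and Bochi. They become harmless once their amplitude is multiplied, at each step, by an independent uniform number in $[0.99,1.01]$.

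### 2.3 Noise in the trajectory

**Maps.** Let $U$ be a connected open subset of $\mathbb R^d$ or $\mathbb T^d$. Let $f$ be an injective real-analytic map from $U$ to the same ambient space, with $\det Df\ne0$. Let $K\subset U$ be compact with $f(K)\subset K$, and let $\mu$ be an invariant probability measure on $K$.

For each small $\varepsilon$, let $(x_n)_{n\in\mathbb Z}$ be an ergodic stationary Markov chain on $K$. Assume that, for fixed $a\in(0,1]$ and $D>0$:

* **(N1)** the transition probabilities have Lebesgue densities bounded by $\varepsilon^{-D}$;
* **(N2)** $\mathbb P(|x_1-f(x_0)|>\varepsilon^a)\le\varepsilon^a$;
* **(N3)** $x_0$ can be coupled with a point $y$ of law $\mu$ so that $\mathbb P(|x_0-y|>\varepsilon^a)\to0$.

Put $B_n^\varepsilon=Df(x_n)$ and $A_n=Df(f^ny)$.

All these assumptions hold if $f$ preserves volume on $\mathbb T^d$ and
$$x_{n+1}=f(x_n)+\varepsilon\xi_n,\tag{4}$$
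where the i.i.d. vectors $\xi_n$ are standard Gaussian or have a bounded, compactly supported density. Indeed, Lebesgue measure $\mu$ is stationary, so we may take $y=x_0$ and $a=1/2$. The chain is ergodic because, by Fourier series, convolution with a density strictly decreases the $L^2$ norm of every non-constant function.

**Flows.** Let $u(t,x)$ be a divergence-free vector field on $\mathbb T^d$, measurable and 1-periodic in $t$. Assume that the fields $u(t,\cdot)$ extend holomorphically, with a uniform bound, to a fixed complex neighbourhood of $\mathbb T^d$. Let $f$ be the time-one map and $\mu$ Lebesgue measure. Let $(x_t)_{t\in\mathbb R}$ solve
$$dx_t=u(t,x_t)\,dt+\varepsilon\,dW_t,$$
with each $x_t$ uniformly distributed. Let $B_n^\varepsilon$ be the propagator of $\dot v=Du(t,x_t)v$ over $[n,n+1]$. This sequence is ergodic, since the diffusion has positive transition densities. Put $y=x_0$, $a=1/2$ and $A_n=Df(f^ny)$.

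**Words.** For maps, a *word of length $n$* is a product $Df(z_n)\cdots Df(z_1)$ with arbitrary $z_i\in K$. For flows, it is the propagator over $[0,n]$ of $\dot v=Du(t,\chi(t))v$ along an arbitrary measurable path $\chi$.

**Theorem 3.** *In either setting, fix $k\le d$ and assume one of the following:*

* *(a) $\mu$ is ergodic for every power of $f$;*
* *(b) for every $p\ge1$, the words of length $p$ have no common nontrivial invariant subspace in $\wedge^k\mathbb C^d$;*
* *(c) $\mu$ is Lebesgue measure on $\mathbb T^2$.*

*Then*
$$\lim_{\varepsilon\to0}\Lambda_k(B^\varepsilon)=\int(\lambda_1+\dots+\lambda_k)\,d\mu.$$
*If the event $\{\lambda_k(y)>\lambda_{k+1}(y)\}$ has positive probability, then $P_0^k(B^\varepsilon)$ exists for small $\varepsilon$, and $\|P_0^k(B^\varepsilon)-P_0^k(A)\|\to0$ in probability on this event.*

No hyperbolicity is assumed, and (b) and (c) do not require $\mu$ to be ergodic.

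*Area-preserving maps.* By (c) and Pesin's formula, the top exponent of (4) converges to the metric entropy for every analytic area-preserving diffeomorphism of $\mathbb T^2$. This includes the standard map at every parameter. Positive entropy at large parameters has recently been announced [OA, S]. Granting it, the noisy exponent stays bounded away from zero as $\varepsilon\to0$. For a related noise model, the lower bounds of [BXY] require $\varepsilon$ to exceed a positive threshold.

*ABC flows.* Condition (b) holds for every ABC flow with three nonzero parameters. A subspace invariant under words of length $p$ is invariant under $e^{tDu(x)}e^{-tDu(x')}$ for $0\le t\le p$. It is therefore invariant under the Lie algebra action of $Du(x)-Du(x')$. These differences span the matrices with zero diagonal, which generate $\mathfrak{sl}_3$, and $\mathfrak{sl}_3$ acts irreducibly on each $\wedge^k\mathbb C^3$.

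**Corollary 4.** *Assume that the hypotheses of Theorem 3 hold for all $k$. Run Ginelli's algorithm on the noisy matrices $B_n^\varepsilon$, with initial data chosen from a density. Let both run times tend to infinity, and then let $\varepsilon\to0$. On the event that $\lambda_k(y)$ is simple, the $k$-th output direction converges in probability to the $k$-th CLV of $f$ at $y$.*

*Proof.* Suppose the event has positive probability. For small $\varepsilon$, the $k$-th exponent of $B^\varepsilon$ is simple, with Oseledets line the range of $P_0^k(B^\varepsilon)-P_0^{k-1}(B^\varepsilon)$. Here $P^0_0=0$ and $P^d_0=1$. The algorithm converges to that line almost surely by [N1, Theorem 4.2]. Now apply Theorem 3. ∎

## 3. Negative moments

**Lemma 5.** *Let $O$ be a connected open subset of $\mathbb R^m$ or $\mathbb T^m$, and let $Z\subset O$ be compact. Let $\mathcal G$ be a set of complex-valued real-analytic functions on $O$ that is compact in $C^\infty(O)$ and does not contain $0$. Then $\sup_{g\in\mathcal G}\int_Z|g|^{-\gamma}<\infty$ for some $\gamma\in(0,1]$.*

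*Proof.* Fix $g_0\in\mathcal G$ and $z_0\in Z$. Some directional derivative $\partial_e^j$, $j\ge0$, of the real or imaginary part of $g_0$ is nonzero at $z_0$. This derivative stays bounded away from zero for $g$ near $g_0$, on a small box around $z_0$ with one side parallel to $e$.

If $j=0$, then $|g|$ is bounded below on the box. Otherwise use van der Corput's sublevel estimate [CCW]: if $|h^{(j)}|\ge c$ on an interval, then $|\{|h|\le t\}|\le C_j(t/c)^{1/j}$. By Fubini, $\{|g|\le t\}$ meets the box in volume $O(t^{1/j})$. Finitely many such neighbourhoods cover $\mathcal G\times Z$. Take $\gamma$ smaller than every $1/j$ that occurs. ∎

*Verification of (E1).* The denominator in the definition of diffuseness is $g(\xi)$, where $g$ is a polynomial of degree at most $k$ with $g(0)=\det M$. Apply Lemma 5 to the unit sphere of the finite-dimensional space of such polynomials. This gives $\mathbb E|g(\xi)|^{-\gamma}\le C\|g\|^{-\gamma}\le C'|g(0)|^{-\gamma}$.

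*Verification of (E2).* In law the denominator is $g(\xi)$, with $g$ as above and $\xi$ standard Gaussian in $\mathbb R^{k^2}$. Condition on the direction of $\xi$ and put $\rho=|\xi|$. Then $g(\xi)/g(0)$ is a product of at most $k$ factors $1-\rho/z$ with $z\in\mathbb C\setminus\{0\}$. Since $|1-\rho/z|^{-1}\le1+\rho/|z-\rho|$,
$$\mathbb E|1-\rho/z|^{-1/4}\le1+(\mathbb E\rho^{1/2})^{1/2}(\mathbb E|z-\rho|^{-1/2})^{1/2}.$$
This is bounded uniformly in $z$, because $\rho$ has a bounded density. Hölder's inequality gives the claim with $\gamma=1/(4k)$.

## 4. Proof of Theorem 1

We interpolate between the two products by a polynomial in one complex variable. Its values near $1$ are controlled by removing the noise at a few times, and potential theory carries this control back to $0$. The use of subharmonicity for lower bounds goes back to Herman [He]. A logarithmic estimate for removing the noise at a single time appears in [FGQ1].

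We may assume $\wedge^kA^{(n)}\ne0$. Fix unit vectors $x_j$ and unit functionals $\ell_i$ with $\det(\ell_i(A^{(n)}x_j))\ne0$. Write $x$ and $\ell$ for their wedge products, and put $\mathbf A_j=\wedge^kA_j$, $\mathbf B_j=\wedge^kB_j$. Define the random polynomial
$$q(t)=\ell\Big(\prod_{j=n-1}^{0}\big((1-t)\mathbf A_j+t\mathbf B_j\big)\,x\Big).$$
For $J\subset\{0,\dots,n-1\}$, let $T_J$ be the product that uses $A_j$ for $j\in J$ and $B_j$ otherwise. Put $q_J=\det(\ell_i(T_Jx_j))$. Then
$$q(t)=\sum_J(1-t)^{|J|}t^{n-|J|}q_J.\tag{5}$$

**Step 1: removing noise.** Fix $j\in J$ and condition on the $\Delta_i$ with $i\notin J$. Then $q_J$ is a fixed determinant, and $q_{J\setminus\{j\}}$ is a perturbed determinant of the form in the definition of diffuseness. Thus, on $\{q_J\ne0\}$, we have $q_{J\setminus\{j\}}\ne0$ almost surely, and the conditional expectation of $|q_J/q_{J\setminus\{j\}}|^\gamma$ is at most $C$.

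Since $q(0)\ne0$, it follows that every $q_J$ is almost surely nonzero. Remove the elements of $J$ one at a time and use the tower property. This gives
$$\mathbb E|q_J/q_\emptyset|^\gamma\le C^{|J|}.$$

**Step 2: a bound near $1$.** Put $\theta=s^{-1/\gamma}$, $I=[1-\theta,1]$ and $m=\max_I|q|$. By (5), $m\le|q_\emptyset|\,Y$, where $Y=\sum_J\theta^{|J|}|q_J/q_\emptyset|$. Since $\gamma\le1$,
$$\mathbb EY^\gamma\le\sum_J(C\theta^\gamma)^{|J|}=(1+C/s)^n.$$
Jensen's inequality and (2) give
$$\mathbb E\log m\le\mathbb E\log\|\wedge^kB^{(n)}\|+\log k!+\frac{Cn}{\gamma s}.\tag{6}$$

**Step 3: a bound on a large disc.** Write the factors of $q$ as $\mathbf A_j+t(\mathbf B_j-\mathbf A_j)$ and expand in powers of $t$. By (1), for complex $|t|\le1/\varepsilon$,
$$|q(t)|\le k!\prod_j\Big(\|A_j\|^k+\varepsilon^{-1}\big[(\|A_j\|+\varepsilon\|\Delta_j\|)^k-\|A_j\|^k\big]\Big)\le k!\prod_j(\|A_j\|+\|\Delta_j\|)^k=:\mathcal M.\tag{7}$$
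In particular $m\le\mathcal M$.

**Step 4: interpolation.** The Green function of $\mathbb C\setminus I$ with pole at infinity is $g(t)=\log|\zeta|$, where $|\zeta|\ge1$ and
$$\frac{\zeta+\zeta^{-1}}2=w:=\frac{t-1+\theta/2}{\theta/2}.$$
At $t=0$, the number $w$ is real with $1\le|w|\le2/\theta$, so $g(0)\le\log(4/\theta)=\tau s$. On $|t|=1/\varepsilon$ we have $|\zeta|\ge|w|\ge2(1/\varepsilon-1)\ge1/\varepsilon$, so $g\ge s$.

The maximum principle on the disc slit along $I$ gives $\log|q|\le\log m+(g/s)\log(\mathcal M/m)$. Hence
$$\log|q(0)|\le(1-\tau)\log m+\tau\log\mathcal M.$$
Take expectations and insert (6) and (7). Then take the supremum over the $x_j$ and $\ell_i$, and use (2). ∎

## 5. Oseledets projections and the proof of Theorem 2

The principle that stability of exponents implies stability of spaces is due to Ochs [O], and to [FGQ2] in Hilbert space. We need a version that covers Banach spaces, sequences that are not jointly stationary, and non-ergodic limits.

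**Proposition 6.** *For each $\varepsilon$, let $A$ and $B^\varepsilon$ be stationary sequences on a common probability space. Assume that:*

* *the law of $A$ is independent of $\varepsilon$, and $\mathbb E\log^+\|A_0\|<\infty$;*
* *$A$ is ergodic, or consists of bounded matrices with bounded inverses;*
* *$B^\varepsilon$ is ergodic, and the family $\log^+\|B_0^\varepsilon\|$ is uniformly integrable;*
* *$\|B_n^\varepsilon-A_n\|\to0$ in probability for each $n\in\mathbb Z$.*

*Then:*

*(i) $\limsup_{\varepsilon\to0}\Lambda_k(B^\varepsilon)\le\Lambda_k(A)$ for all $k$.*

*(ii) Suppose that $\Lambda_k(B^\varepsilon)\to\Lambda_k(A)$, and that $\Omega_k=\{\lambda_k(A)>\lambda_{k+1}(A)\}$ has positive probability. Then $P_0^k(B^\varepsilon)$ exists for small $\varepsilon$, and $\|P_0^k(B^\varepsilon)-P_0^k(A)\|\to0$ in probability on $\Omega_k$.*

*Proof.* Put $T_m=\wedge^kA^{(m)}$ and $T_m^\varepsilon=\wedge^k(B^\varepsilon)^{(m)}$. For fixed $m$, $\|T_m^\varepsilon-T_m\|\to0$ in probability. The positive parts of $\log\|T_m^\varepsilon\|$ are uniformly integrable, so
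$$\limsup_{\varepsilon\to0}\mathbb E\log\|T_m^\varepsilon\|\le\mathbb E\log\|T_m\|.\tag{8}$$
Since $\Lambda_k$ is an infimum over $m$, this proves (i).

In (ii), $\Lambda_k(A)$ is finite. By (i), the quantity $2\Lambda_k-\Lambda_{k-1}-\Lambda_{k+1}$ for $B^\varepsilon$ has lower limit at least $\mathbb E(\lambda_k(A)-\lambda_{k+1}(A))>0$. So $Q_n=P_n^k(B^\varepsilon)$ exists for small $\varepsilon$. Put $P_n=P_n^k(A)$, and let $\mathbf P_n=\wedge^kP_n$ and $\mathbf Q_n=\wedge^kQ_n$. These are projections of rank one.

**Step 1: domination.** Expand $x_1\wedge\dots\wedge x_k$ using $x_j=P_0x_j+(1-P_0)x_j$. This gives
$$\|T_m(1-\mathbf P_0)\|\le\sum_{j=1}^k\binom kj\|A^{(m)}(1-P_0)\|^j\,\|\wedge^{k-j}A^{(m)}\|\,\|P_0\|^{k-j}.$$
By (3), the ratio $r_m=\|T_m(1-\mathbf P_0)\|/\|T_m\|$ decays exponentially, almost surely on $\Omega_k$. The same argument for $B^\varepsilon$ shows that $\frac1m\log\|T_m^\varepsilon\mathbf Q_0\|\to\Lambda_k(B^\varepsilon)$ almost surely.

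**Step 2: convergence in the exterior power.** Write $\mathbf Q_n=w_n\otimes\varphi_n/\varphi_n(w_n)$ with $\|w_n\|=\|\varphi_n\|=1$. Equivariance gives
$$T_m^\varepsilon w_0=\pm v_mw_m,\qquad \varphi_mT_m^\varepsilon=\pm v_m^*\varphi_0,$$
where $v_m=\|T_m^\varepsilon\mathbf Q_0\|/\|\mathbf Q_0\|$ and $v_m^*=\|T_m^\varepsilon\mathbf Q_0\|/\|\mathbf Q_m\|$.

Both $\log v_m$ and $\log v_m^*$ are Birkhoff sums, bounded above by $\log\|T_m^\varepsilon\|$. After division by $m$, both converge in probability to $\Lambda_k(B^\varepsilon)$, by Step 1 and stationarity of $\|\mathbf Q_m\|$. By the ergodic theorem, both have mean $m\Lambda_k(B^\varepsilon)$.

Thus $Z_m=\log(\|T_m^\varepsilon\|/v_m^*)$ is nonnegative, and (8) gives $\limsup_{\varepsilon\to0}\mathbb EZ_m=o(m)$. Moreover,
$$\|\varphi_0(1-\mathbf P_0)\|\le e^{Z_m}\frac{\|T_m^\varepsilon(1-\mathbf P_0)\|}{\|T_m^\varepsilon\|}.$$
For fixed $m$, the difference between the last quotient and $r_m$ tends to zero in probability on $\Omega_k$.

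Given $\delta>0$, choose $c>0$ with $\mathbb P(\Omega_k,\ r_m>e^{-2cm})<\delta$ for all large $m$. Then fix $m$ so large that also $2e^{-cm}<\delta$ and, by Markov's inequality, $\limsup_\varepsilon\mathbb P(Z_m>cm)<\delta$. For small $\varepsilon$ we get $\|\varphi_0(1-\mathbf P_0)\|<\delta$ on $\Omega_k$, outside an event of probability $3\delta$.

The same argument on the time interval $[-m,0)$ shows that $\|(1-\mathbf P_0)w_0\|\to0$ in probability on $\Omega_k$. It uses $v_m$ in place of $v_m^*$, and the identity $(1-\mathbf P_m)T_m=T_m(1-\mathbf P_0)$, both shifted by $-m$.

**Step 3: back to $X$.** Suppose both errors in Step 2 are at most a small $\delta$. The constants below depend only on $k$ and $\|P_0\|$.

Write $P_0=\sum e_i\otimes\ell_i$, where $(e_i)$ is an Auerbach basis of its range. Let $e$ and $\ell$ be the wedge products, so that $\mathbf P_0=e\otimes\ell$. Then $|\ell(w_0)|$ and $|\varphi_0(e)|$ are bounded below, and
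$$w_0/\ell(w_0)=e+O(\delta),\qquad \varphi_0/\varphi_0(e)=\ell+O(\delta).$$

Choose the basis $(u_j)$ of the range of $Q_0$ with $\ell_i(u_j)=\delta_{ij}$. Its wedge product is $w_0/\ell(w_0)$. For a unit $\psi\in X^*$, evaluate the first relation on $\ell$ with $\ell_j$ replaced by $\psi$. This gives $\psi(u_j)=\psi(e_j)+O(\delta)$, so $u_j=e_j+O(\delta)$.

Dually, the basis $(c_i)$ of the range of $Q_0^*$ with $c_i(e_j)=\delta_{ij}$ satisfies $c_i=\ell_i+O(\delta)$. The matrix $R=(c_i(u_j))$ is therefore $1+O(\delta)$, and
$$Q_0=\sum_{i,j}(R^{-1})_{ji}\,u_j\otimes c_i=P_0+O(\delta).$$
The law of $\|P_0\|$ does not depend on $\varepsilon$, so (ii) follows. ∎

**Proof of Theorem 2.** The sequence $B^\varepsilon$ is ergodic, since its base is the product of an ergodic system and a Bernoulli shift. Apply Theorem 1 for fixed $\omega$, integrate, divide by $n$ and let $n\to\infty$. This gives
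$$\Lambda_k(A)\le(1-\tau)\Lambda_k(B^\varepsilon)+\tau k\beta+\frac C{\gamma s},$$
which implies the bound in part 2. Together with Proposition 6(i), it gives $\Lambda_k(B^\varepsilon)\to\Lambda_k(A)$ for all $k$.

Part 1 follows by taking differences. Beyond the first exponent equal to $-\infty$, use monotonicity in $k$. Part 3 is Proposition 6(ii).

For optimality, let $L=\lfloor\log(1/\varepsilon)\rfloor$ and let the $\xi_j$ be uniform on $[0,2]$. Consider the cocycle of period $L+1$ with
$$A_j=\begin{pmatrix}1&0\\-\varepsilon&1\end{pmatrix},\quad\Delta_j=\begin{pmatrix}0&0\\\xi_j&0\end{pmatrix}\quad(0\le j<L),\qquad A_L=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad\Delta_L=0.$$
The product over a period is $\left(\begin{smallmatrix}r&1\\0&0\end{smallmatrix}\right)$. Without noise $r=-L\varepsilon$, and with noise $r=\varepsilon\sum(\xi_j-1)$. Hence, by Jensen's inequality,
$$\Lambda_1(A)=\frac{\log(L\varepsilon)}{L+1}\ge-1,\qquad\Lambda_1(B^\varepsilon)\le\frac{\log(\sqrt L\,\varepsilon)}{L+1}.$$
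The loss is at least $\frac{\log L}{2(L+1)}$, while all the constants in part 2 stay bounded. ∎

## 6. Proof of Theorem 3

For each $n\in\mathbb Z$ we have $\|B_n^\varepsilon-A_n\|\to0$ in probability. For flows this follows from Gronwall's inequality. For maps it follows from (N2) and (N3), using for $n<0$ that $f^{|n|}$ is a homeomorphism from $K$ onto its image. By Proposition 6, it remains to prove
$$\liminf_{\varepsilon\to0}\Lambda_k(B^\varepsilon)\ge\Lambda_k(A).\tag{9}$$

Theorem 2 does not apply, because no true orbit need shadow the noisy one. We divide time into good and bad blocks of length comparable to $\log(1/\varepsilon)$, as in [LY]. The new ingredients are Lemmas 7 and 8, which let us join the blocks without perturbing the derivative. Throughout, words act on $\wedge^k\mathbb C^d$ with its Hermitian norm.

### 6.1 An algebraic reduction

**Lemma 7.** *There are $p\ge1$ and a flag $0=V_0\subsetneq\dots\subsetneq V_r=\wedge^k\mathbb C^d$, invariant under all words of length $p$, with the following property. In each quotient $V=V_i/V_{i-1}$, the images of any nonzero vector under the words of length $p$ span $V$.*

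*Proof.* Let $S_m\subset\operatorname{End}(\wedge^k\mathbb C^d)$ be the complex span of the words of length $m$. Fix a word $T$ of length one. It is invertible, and $TS_m$ and $S_mT$ lie in $S_{m+1}$. So $\dim S_m$ is nondecreasing, and for $m\ge m_0$ we have $TS_m=S_{m+1}=S_mT$.

Therefore $\mathcal A=S_mT^{-m}$ is independent of $m\ge m_0$, contains the identity, and satisfies $T\mathcal AT^{-1}=\mathcal A$. It is an algebra, because $\mathcal A\mathcal A=S_mS_mT^{-2m}\subset\mathcal A$.

Take a composition series of the $\mathcal A$-module $\wedge^k\mathbb C^d$. The $\mathcal A$-invariant flags with the same dimensions form a nonempty projective variety. By the Jordan–Hölder theorem, each of them is a composition series.

This variety is preserved by $T$, and hence by the Zariski closure of the group generated by $T$. The identity component of that closure is commutative and has finite index. Borel's fixed point theorem says that a connected solvable algebraic group acting on a nonempty projective variety has a fixed point [Bo, Theorem 10.4]. So some composition series is invariant under some $T^p$, and we may take $p\ge m_0$.

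Now $S_p=\mathcal AT^p$ preserves this flag. If $v\ne0$ lies in a quotient $V$, then $S_pv=\mathcal AT^pv=V$, since $V$ is a simple module. ∎

Fix this $p$ and put $F=f^p$. For a quotient $V$, let $M(y)$ be the map induced on $V$ by $DF(y)$. Let $\lambda_V(y)$ be the top exponent of the cocycle $M$ over $F$. The top exponent of a block triangular cocycle is the largest top exponent of its diagonal blocks [Hn]. Hence
$$\max_V\lambda_V=p(\lambda_1+\dots+\lambda_k)\quad\mu\text{-a.e.}$$

We claim that a single $V$ attains this maximum almost everywhere. Under (a), each $\lambda_V$ is constant. Under (b), there is only one quotient.

Under (c), we need only consider $k=1$ with a complex line $V_1$ invariant under every $DF(x)$. There are two cases.

* If $V_1$ is not real, then $DF(x)$ has conjugate eigenvalues on $V_1$ and $\overline{V_1}$. They have modulus one, so both $\lambda_V$ vanish.
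* If $V_1$ is real, let $\ell$ be a constant real 1-form with kernel $V_1$. Then $F^*\ell=b(x)\ell$ is closed, so $b$ is constant along lines parallel to $V_1$. If these lines are dense, $b$ is constant. Otherwise $F$ induces a length-preserving diffeomorphism of the quotient circle, so $|b|=1$. Either way the two $\lambda_V$ are the constants $\pm\log|b|$.

This proves the claim. So (9) follows once we show, for each $V$, that
$$\liminf_{\varepsilon\to0}p\,\Lambda_k(B^\varepsilon)\ge\int\lambda_V\,d\mu.\tag{10}$$

### 6.2 The cost of cutting a product

Fix $V$ and identify it with the orthogonal complement of $V_{i-1}$ in $V_i$. The *$j$-th letter* $M_j$ is the map induced on $V$ by $B_{pj+p-1}^\varepsilon\cdots B_{pj}^\varepsilon$.

For maps, call every letter *tame*. For flows, call letter $j$ tame if the path $x|_{[pj,pj+p]}$, lifted to $\mathbb R^d$, has $\frac13$-Hölder constant at most $p\|u\|_\infty+1$. The probability of this tends to one. The tame paths $[0,p]\to\mathbb T^d$ form a compact set $\mathcal K$ in the uniform topology.

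Put $G=\|M_{N-1}\cdots M_0\|$. For $J\subset\{0,\dots,N-1\}$, delete the letters indexed by $J$. Let $G_J$ be the product of the norms of the remaining consecutive pieces, an empty piece having norm one. Let $\mathbf 1_J$ be the indicator that all letters in $J$ are tame.

**Lemma 8.** *There are $\gamma>0$ and $D'>0$ such that, for all small $\varepsilon$ and all $N$ and $J$,*
$$\mathbb E\big[(G_J/G)^\gamma\,\mathbf 1_J\big]\le\varepsilon^{-D'|J|}.$$

*Proof.* We begin with a deterministic estimate. Consider analytic maps $z\mapsto\widetilde M(z)\in\operatorname{End}(V)$ such that the functions $\langle v',\widetilde M(\cdot)v\rangle$, for unit $v,v'$, lie in a fixed family $\mathcal G$ as in Lemma 5.

For nonzero $R,R'\in\operatorname{End}(V)$, singular vectors provide unit $v,v'$ with
$$\|R'\widetilde M(z)R\|\ge\|R'\|\,\|R\|\,|\langle v',\widetilde M(z)v\rangle|.$$
Thus $\int_Z\|R'\widetilde M(z)R\|^{-\gamma}dz\le C(\|R'\|\|R\|)^{-\gamma}$.

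Suppose each letter $j\in J$ has this form, with its own parameter $z^j\in Z$, and the other letters are fixed. Integrating from the last letter of $J$ to the first gives
$$\int_{Z^J}(G_J/G)^\gamma\,dz\le C^{|J|}.\tag{11}$$

*Maps.* Letter $j$ is an analytic function of $z^j=(x_{pj},\dots,x_{pj+p-1})$. Take $O=U^p$ and $Z=K^p$. By Lemma 7, no matrix coefficient with unit $v,v'$ vanishes identically, so (11) applies.

Given $x_{-1}$, the density of $(x_0,\dots,x_{pN-1})$ is a product of transition densities. At most $(p+1)|J|$ factors involve the variables $z^j$, $j\in J$. Bound each of these factors by $\varepsilon^{-D}$, and integrate those variables using (11).

Then integrate the remaining variables in decreasing order of time. Each contributes $1$, except for at most $|J|$ variables that contribute $\operatorname{vol}K$. The total is at most $(C'\varepsilon^{-(p+1)D})^{|J|}$.

*Flows.* Write $M[\chi]$ for the letter of a path $\chi$. Fix $\chi\in\mathcal K$ and unit $v,v'$. Every measurable path is an almost everywhere limit of paths $\chi+h$ with $h\in C_c^\infty((0,p),\mathbb R^d)$, and letters converge under such limits. By Lemma 7, some such $h$ has $\langle v',M[\chi+h]v\rangle\ne0$.

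This is an open condition on $(\chi,v,v')$. By compactness, finitely many functions $h_1,\dots,h_q$ serve for all triples. Put
$$h_z=\sum z_ih_i,\qquad Z=[0,1]^q,\qquad\mathcal K'=\{\chi-h_z:\chi\in\mathcal K,\ z\in Z\}.$$
For $\chi\in\mathcal K'$, the functions $z\mapsto\langle v',M[\chi+h_z]v\rangle$ are not identically zero on $\mathbb R^q$. They extend holomorphically to a fixed strip, continuously in $(\chi,v,v')$. So they form a family as in Lemma 5, and (11) applies.

For $z\in Z^J$, let $h_z^J(t)$ equal $h_{z^j}(t-pj)$ on $[pj,pj+p]$ for $j\in J$, and zero elsewhere. The process $\tilde x=x+\varepsilon h_z^J$ satisfies $\tilde x_0=x_0$ and
$$d\tilde x=u(t,\tilde x)\,dt+\varepsilon(dW+b\,dt),\qquad b=\dot h_z^J+\frac{u(t,x)-u(t,\tilde x)}\varepsilon.$$
The drift $b$ is bounded independently of $\varepsilon$, and vanishes outside a time set of length $p|J|$. The Girsanov density under which $\tilde x$ has the law of $x$ therefore has second moment at most $C^{|J|}$. By Cauchy–Schwarz, every path functional $\Phi\ge0$ satisfies
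$$(\mathbb E\Phi(x))^2\le C^{|J|}\,\mathbb E\,\Phi(x+h_{\varepsilon z}^J)^2.$$
Average over $z\in Z^J$ and change variables, using $\varepsilon Z\subset Z$:
$$(\mathbb E\Phi(x))^2\le(C\varepsilon^{-q})^{|J|}\,\mathbb E\int_{Z^J}\Phi(x+h_z^J)^2\,dz.$$

Take $\Phi=(G_J/G)^{\gamma/2}\mathbf 1_J$. The inner integral vanishes unless every segment of $x$ indexed by $J$ lies in $\mathcal K'$. In that case it is at most $C^{|J|}$ by (11). This proves the lemma with $\gamma/2$ in place of $\gamma$. ∎

We will need to choose $J$ after seeing the trajectory. By Lemma 8, the sum
$$Y=\sum_J\varepsilon^{(D'+1)|J|}(G_J/G)^\gamma\,\mathbf 1_J$$
has $\mathbb EY\le(1+\varepsilon)^N$, so $\mathbb E\log Y\le N\varepsilon$. Each term is at most $Y$. Hence, for **any random set $J$ of tame letters**,
$$\mathbb E\log G\ge\mathbb E\log G_J-\frac{D'+1}\gamma\log(1/\varepsilon)\,\mathbb E|J|-\frac{N\varepsilon}\gamma.\tag{12}$$

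### 6.3 Good blocks

Let $\Pi(y)$ be the Oseledets projection of $V$ onto the top Oseledets space of the cocycle $M$. This space may have any dimension. Let $m_n(y)$ be the least expansion of $M^{(n)}(y)$ on it.

Fix $\eta>0$. By the theorems of Oseledets, Lusin and Egorov, there is a compact set $\Gamma$ with $\mu(\Gamma)>1-\eta$ on which $\Pi$ is continuous and, uniformly,
$$\frac1n\log m_n(y)\to\lambda_V(y),\qquad\frac{\|M^{(n)}(y)(1-\Pi(y))\|}{m_n(y)}\to0.\tag{13}$$

Let $H\ge2$ be a large constant, independent of $\eta$ and $\varepsilon$, that bounds the norms of all words of length $p$ and their inverses. Put
$$L=\left\lfloor\frac{a\log(1/\varepsilon)}{4\log H}\right\rfloor,\qquad\text{so that }\ \varepsilon^a\le H^{-4L}.$$
Block $i$ consists of the letters $iL,\dots,iL+L-1$. Write $\mathbf M_i$ for their product. Enlarging the probability space, couple each $x_{piL}$ with a point $y_i$ of law $\mu$ as in (N3). For flows, take $y_i=x_{piL}$.

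Call block $i$ *good* if the following three conditions hold:

1. $y_i\in\Gamma$ and $F^Ly_i\in\Gamma$.
2. The letters immediately before and after the block are tame.
3. For $0\le j\le L$,
$$|x_{p(iL+j)}-F^jy_i|+\|M_{iL+j}-M(F^jy_i)\|\le\varepsilon^aH^{j+1}.$$

If $H$ is large enough in terms of $p$ and the Lipschitz constants of the system, condition 3 has probability $1-o(1)$. For maps this follows from (N2), (N3) and a union bound over $O(\log(1/\varepsilon))$ steps. For flows it follows from Gronwall's inequality, because with probability $1-o(1)$ the oscillation of $\varepsilon W$ over this time is at most $\varepsilon^{1/2}$. So, for small $\varepsilon$, each block is bad with probability at most $3\eta$.

**Lemma 9.** *For small $\varepsilon$, the product over any run of consecutive good blocks has norm at least $\prod_i\frac14e^{L(\lambda_V(y_i)-\eta)}$, where $i$ ranges over the run.*

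*Proof.* All error terms below are uniform over good blocks as $\varepsilon\to0$. Telescoping gives
$$\|\mathbf M_i-M^{(L)}(y_i)\|\le L\varepsilon^aH^{2L}\le LH^{-2L}=o(m_L(y_i)),$$
since $m_L\ge H^{-L}$.

Let $v$ be a unit vector with $\|\Pi(y_i)v\|\ge\frac12$, and put $w=M^{(L)}(y_i)\Pi(y_i)v$. Then $\|w\|\ge\frac12m_L(y_i)$ and $\Pi(F^Ly_i)w=w$. By (13), $\mathbf M_iv=w+o(\|w\|)$. In particular,
$$\|\mathbf M_iv\|\ge\tfrac14e^{L(\lambda_V(y_i)-\eta)}.$$

Suppose block $i+1$ is also good. Then $F^Ly_i$ and $y_{i+1}$ lie in $\Gamma$, at distance $o(1)$. By uniform continuity, $\Pi(y_{i+1})\mathbf M_iv=w+o(\|w\|)$. So the normalised vector $\mathbf M_iv$ satisfies the same hypothesis for block $i+1$.

Start with $v$ in the range of $\Pi$ at the first block of the run, and use induction. ∎

### 6.4 Conclusion

Let $N$ be a multiple of $L$, and let $b$ be the number of bad blocks among the first $N/L$. Among these blocks, let $J$ consist of the letters of bad blocks that are adjacent to a good block. These letters are tame, and $|J|\le2b$.

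Deleting them leaves the maximal runs of good blocks, together with pieces lying inside runs of bad blocks. A piece of length $n$ has norm at least $H^{-n}$, and $|\lambda_V|\le\log H$. By Lemma 9,
$$\log G_J\ge\sum_{0\le i<N/L}\big[L(\lambda_V(y_i)-\eta)-\log4\big]-2bL\log H.$$
Insert this in (12) and use $\mathbb Eb\le3\eta N/L$:
$$\frac1N\mathbb E\log G\ge\int\lambda_V\,d\mu-\eta\left(1+6\log H+\frac{6(D'+1)\log(1/\varepsilon)}{\gamma L}\right)-\frac{\log4}L-\frac\varepsilon\gamma.$$
As $\varepsilon\to0$, the bracket is bounded by a constant independent of $\eta$. Also $G\le\|\wedge^k(B^\varepsilon)^{(pN)}\|$. Let $N\to\infty$, then $\varepsilon\to0$, then $\eta\to0$. This proves (10), and hence Theorem 3. ∎

## 7. What remains open

The errors treated here are random. Deterministic round-off, which depends on the vectors being computed, is not covered. Theorem 2 requires perturbations that are small in operator norm, so it does not cover Ulam discretisation.

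For dissipative attractors, (N3) is a hypothesis: it asks for stochastic stability of $\mu$ at a polynomial scale. I do not know whether analyticity in Theorem 3 can be replaced by smoothness.

## References

* [A] L. Arnold, *Random Dynamical Systems*, Springer, 1998.
* [AFGQ] J. Atnip, G. Froyland, C. González-Tokman, A. Quas, *Universal gap growth for Lyapunov exponents of perturbed matrix products*, arXiv:2312.03181.
* [B] J. Bochi, *Genericity of zero Lyapunov exponents*, Ergodic Theory Dynam. Systems 22 (2002).
* [BDQ] S. Bednarski, J. DeWitt, A. Quas, *Effective gaps between singular values of non-stationary matrix products subject to non-degenerate noise*, arXiv:2507.04058.
* [Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
* [BXY] A. Blumenthal, J. Xue, L.-S. Young, *Lyapunov exponents for random perturbations of some area-preserving maps including the standard map*, Ann. of Math. 185 (2017).
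* [C] H. Crimmins, *Stability of hyperbolic Oseledets splittings for quasi-compact operator cocycles*, arXiv:1912.03008.
* [CCW] A. Carbery, M. Christ, J. Wright, *Multidimensional van der Corput and sublevel set estimates*, J. Amer. Math. Soc. 12 (1999).
* [FGQ1] G. Froyland, C. González-Tokman, A. Quas, *Stochastic stability of Lyapunov exponents and Oseledets splittings for semi-invertible matrix cocycles*, Comm. Pure Appl. Math. 68 (2015); arXiv:1310.2398.
* [FGQ2] G. Froyland, C. González-Tokman, A. Quas, *Hilbert space Lyapunov exponent stability*, Trans. Amer. Math. Soc. 372 (2019); arXiv:1703.04841.
* [GQ] C. González-Tokman, A. Quas, *A concise proof of the multiplicative ergodic theorem on Banach spaces*, arXiv:1406.1955.
* [He] M. Herman, *Une méthode pour minorer les exposants de Lyapounov…*, Comment. Math. Helv. 58 (1983).
* [Hn] H. Hennion, *Loi des grands nombres et perturbations pour des produits réductibles de matrices aléatoires indépendantes*, Z. Wahrsch. Verw. Gebiete 67 (1984).
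* [L] G. Lee, *Constructing the Oseledets decomposition with subspace growth estimates*, arXiv:2110.13226.
* [LY] F. Ledrappier, L.-S. Young, *Stability of Lyapunov exponents*, Ergodic Theory Dynam. Systems 11 (1991).
* [N1] F. Noethen, *A projector-based convergence proof of the Ginelli algorithm for covariant Lyapunov vectors*, arXiv:1802.08461.
* [N2] F. Noethen, *Computing covariant Lyapunov vectors in Hilbert spaces*, arXiv:1907.12458.
* [O] G. Ochs, *Stability of Oseledets spaces is equivalent to stability of Lyapunov exponents*, Dynam. Stability Systems 14 (1999).
* [OA] OpenAI, *Positive metric entropy for the standard map at large parameters*, preprint, 2026, github.com/openai/math.
* [S] S. Slijepčević, *Positivity of metric entropy of the standard map at large parameters*, arXiv:2611.09361.
* [Y] L.-S. Young, *Random perturbations of matrix cocycles*, Ergodic Theory Dynam. Systems 6 (1986).
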